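\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OC}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
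\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\cind}{c-ind}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title[L-invariants and the Mayer--Vietoris sequence]{L-invariants for PGL(2) and the Mayer--Vietoris sequence of the Bruhat--Tits tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cohomological cuspidal representation of an inner form of $\PGL_2$ over a totally real field, and suppose that $\pi$ is Steinberg and non-critical at a prime $\p$. Gehrmann and Pati expressed the automorphic $\LI$-invariant of $\pi$ through derivatives of the $U_\p$-eigenvalue. They deduced that it equals the Fontaine--Mazur $\LI$-invariant when the local Galois representation is non-critical. We give a simpler proof of both statements. It rests on one observation: after tensoring with a locally analytic principal series, the two terms of the chain complex of the Bruhat--Tits tree become isomorphic, and the differential becomes $U_\p-1$, suitably normalized.
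\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The aim of this note is to reprove the main theorem of Gehrmann and Pati \cite{GP} by more elementary means. Let $\pi$ be a cohomological cuspidal representation of an inner form of $\PGL_2$ over a number field $F$, which is Steinberg and non-critical at $\p$. Its automorphic $\LI$-invariant is a hyperplane in the space of $p$-adic valued continuous homomorphisms on $F_\p^\times$. If $F$ is totally real, the weight and the $U_\p$-eigenvalue of the family through $\pi$ combine to a character of $F_\p^\times$. The theorem says that the logarithmic derivatives of this character lie in the hyperplane, and that the hyperplane is the Fontaine--Mazur $\LI$-invariant if the local Galois representation is non-critical (Theorems 4.3 and 4.6 in the arXiv version of \cite{GP}). We prove both assertions under the same hypotheses (see Theorems \ref{main} and \ref{Galois}).

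Formulas of this kind go back to Greenberg and Stevens \cite{GS}. For automorphic $\LI$-invariants they have been obtained
\begin{enumerate}[1.]
\item over $\Q$ by Bertolini, Darmon and Iovita \cite{BDI} and by Seveso \cite{Sev}, through computations with cocycles,
\item in parallel weight $2$ by Gehrmann and Rosso \cite{GR} (see Spie\ss\ \cite{Sp3} for another comparison with the Galois side),
\item in all weights in \cite{GP}, by the method of \cite{GR}, and
\item conditionally for $\GL_n$ over $\Q$ by Barrera Salazar, Graham and Williams \cite{BGW}, again building on \cite{GR}.
\end{enumerate}
The proof in \cite{GP} controls smooth coefficients by the projective resolutions of Schneider and Stuhler and by smooth Ext-groups. It reaches overconvergent cohomology through the resolution of Kohlhaase and Schraen \cite{KoSch} and a smooth analogue that comes from a flatness theorem of Borel. It then compares two notions of non-criticality in order to apply the \'etaleness argument of \cite{BDJ}, and finally works with principal series over affinoid algebras.

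None of these steps is needed. We tensor the chain complex $C_1\to C_0$ of the Bruhat--Tits tree with the coefficient module. A section of a principal series can be cut along the balls of $\PP^1(F_\p)$. Each vertex cuts $\PP^1(F_\p)$ into the balls of its outgoing edges, and each edge cuts it into the balls of its two orientations. So both terms of the complex become the same sum over oriented edges, and the differential becomes ``subdivide, minus the identity'' (see Proposition \ref{key}). There is no exactness to prove, since the tree is contractible. Moreover, the same complex computes the cohomology with algebraic coefficients, so the necessary compatibilities hold by functoriality. In particular, \'etaleness at $\pi$ reduces to a few lines of linear algebra (see Lemma \ref{fibre}).

Several ingredients are borrowed. The use of the tree for smooth coefficients is classical (see \cite{Tei} and \cite{Sp}). The sequence of Proposition \ref{key} is the rank one case of the resolution in \cite{KoSch}, with locally analytic functions in place of a fixed radius; what we add is its identification with the complex of the tree. Lahiri \cite{Lah} gives a different resolution of principal series on the tree, and Tarrach \cite{Tar} compares $S$-arithmetic and overconvergent homology for general groups. The deformation argument in Proposition \ref{first} is taken from \cite{GR}. Apart from basic facts on the tree, we quote only the Eichler--Shimura isomorphism, the theory of slope decompositions and the standard results on Galois representations listed in Section \ref{galsec}. The proof in \cite{GP} relies on these as well. The passage to the Galois side is the usual one, and we include its details.

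\subsection*{Notations}
We write $\mathcal{F}(X,Y)$ for the set of maps $X\to Y$ and $\Omega[\varepsilon]$ for the dual numbers over a field $\Omega$. Characters are continuous, and locally analytic means locally $\Q_p$-analytic. The valuation $v_p$ is normalized by $v_p(p)=1$.

\subsection*{Setup}
\textit{A quaternion algebra.}
Let $F$ be a number field with $r_2$ complex places and adele ring $\A$. Let $D$ be a quaternion algebra over $F$ that splits at exactly $q$ Archimedean places, and let $G$ be the quotient of $D^\times$ by its centre. The subgroup $G(F)^+$ consists of the elements of $G(F)$ in the identity component of $G(F\otimes\mathbb{R})$. We fix a character $\epsilon$ of the component group $G(F)/G(F)^+$.

\textit{A prime.}
Let $\p\mid p$ be a prime at which $D$ splits, with uniformizer $\varpi\in\OO_\p$, valuation $\ord$, ramification index $e_\p$ and residue degree $f_\p$. We identify $G_\p=G(F_\p)$ with $\PGL_2(F_\p)$. Let $B$ be its upper triangular subgroup and $I\subseteq \PGL_2(\OO_\p)$ the Iwahori subgroup of matrices that are upper triangular modulo $\p$.

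\textit{An automorphic representation.}
Let $\pi$ be the Jacquet--Langlands transfer to $G(\A)$ of a cuspidal representation of $\PGL_2(\A)$ that is cohomological of weight $\bm{k}=(k_\sigma)$. Here $\sigma$ runs through the embeddings of $F$ and the $k_\sigma\geq0$ are even. We assume throughout that $\pi_\p$ is the Steinberg representation. Fix an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$ and a finite extension $\Omega$ of $\Q_p$ that contains all conjugates of $F$ and over which $\pi^\infty$ and the representation $\bigotimes_\sigma (\Sym^{k_\sigma}\otimes\det^{-k_\sigma/2})$ of $G(F)$ are defined. We write the latter as $V\otimes V^\p$, where $V$ is the product over the set $\Sigma_\p$ of embeddings $F_\p\to\Omega$. Thus $G_\p$ acts on $V$.

\textit{Hecke algebras.}
Fix an open compact subgroup $K^\p=\prod_{\q\neq\p}K_\q$ of $G(\A^{\p,\infty})$ such that $W=(\pi_\Omega^{\p,\infty})^{K^\p}$ is non-zero. Then $W$ is an absolutely irreducible module over the Hecke algebra $\T^\p$ of level $K^\p$ with coefficients in $\Omega$. Let $S\ni\p$ be a finite set of primes outside of which $K_\q$ is maximal. The Hecke algebra $\T^S$ away from $S$ is central in $\T^\p$, and $\m\subseteq\T^S$ denotes the annihilator of $W$.

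\section{Cohomology and the Bruhat--Tits tree}
We introduce the cohomology groups and compute them for the coefficients that occur in the definition of the $\LI$-invariant.

\subsection{Cohomology of $\p$-arithmetic groups}
For a locally convex $\Omega$-vector space $M$ on which $G_\p$ acts by continuous maps we put
\[
H^i(M)=H^i\bigl(G(F)^+,\mathcal{F}(G(\A^{\p,\infty})/K^\p,\Hom_{\cont}(M,(V^\p)^\vee))\bigr)^\epsilon .
\]
This is a contravariant functor to $\T^\p$-modules. If $M$ is a module over an affinoid $\Omega$-algebra $A$, we define $H^i_A(M)$ in the same way, using continuous $A$-linear maps $M\to A\otimes(V^\p)^\vee$. Locally algebraic representations carry the finest locally convex topology, and direct sums carry the direct sum topology.

Each short exact sequence of representations to which we apply these functors either has a finite-dimensional end or is obtained by tensoring from a sequence of abstract vector spaces. It therefore has a continuous linear splitting and gives a long exact sequence in cohomology.

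Let $\St=C^\infty(\PP^1(F_\p),\Omega)/\Omega$ be the smooth Steinberg representation. For an open compact subgroup $K_\p\subseteq G_\p$ the group $H^i(\Omega[G_\p/K_\p]\otimes V)$ is the $\epsilon$-part of the cohomology of the locally symmetric space of level $K^\p K_\p$ with coefficients in $(V\otimes V^\p)^\vee$. The Eichler--Shimura isomorphism (see \cite{BW} and \cite{Ha}) and strong multiplicity one therefore give the following.

\begin{Thm}\label{ES}
As a Hecke module, $H^i(\Omega[G_\p/K_\p]\otimes V)_\m$ is a direct sum of $\binom{r_2}{i-q}$ copies of $W\otimes\St^{K_\p}$.
\end{Thm}

\subsection{The tree}
An oriented edge $e$ of the Bruhat--Tits tree of $G_\p$ has an origin $o(e)$, a terminus $t(e)$ and an opposite $\bar e$. We identify the set of ends with $B\backslash G_\p=\PP^1(F_\p)$, where a matrix with bottom row $(c,d)$ has coordinate $x=c/d$, and we let $G_\p$ act on functions by right translation. Let $X_e$ be the ball of ends that pass through $e$, and $\cf_e$ its characteristic function. Then
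\begin{equation}\label{partition}
\cf_e+\cf_{\bar e}=1\qquad\text{and}\qquad\sum_{o(e)=v}\cf_e=1
\end{equation}
for every edge $e$ and every vertex $v$. Let $v_0$ be the vertex fixed by $\PGL_2(\OO_\p)$, and $e_0$ the edge from $v_0$ to $\left(\begin{smallmatrix}1&0\\0&\varpi\end{smallmatrix}\right)v_0$. Its stabilizer is $I$, and $X_{e_0}=\varpi\OO_\p$.

Let $C_0$ be the $\Omega$-vector space on the vertices, and $C_1$ the one on the oriented edges modulo the relations $[\bar e]=-[e]$. There are two classical exact sequences
\begin{gather}
0\too C_1\xrightarrow{\ \partial\ }C_0\too\Omega\too0,\qquad \partial[e]=[t(e)]-[o(e)],\label{tree}\\
0\too C_0\too C_1\xrightarrow{\ \theta\ }\St\too0,\qquad \theta[e]=\cf_e-\cf_{\bar e}.\label{harm}
\end{gather}
The first says that the tree is contractible. In the second, $[v]$ is sent to $\sum_{o(e)=v}[e]$. It is the predual of the identification of harmonic cocycles with measures of total mass zero (see \cite{Tei} or \cite{Sp}).

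\begin{Lem}\label{smooth}
We have $H^i(C_0\otimes V)_\m=0$ for all $i$. The sequences \eqref{harm} and \eqref{tree} induce isomorphisms
\[
H^i(\St\otimes V)_\m\xrightarrow{\ \theta^\ast\ }H^i(C_1\otimes V)_\m\xrightarrow{\ \delta\ }H^{i+1}(V)_\m,
\]
and these modules are sums of $\binom{r_2}{i-q}$ copies of $W$.
\end{Lem}
\begin{proof}
As $\St$ has no spherical vector, the first claim follows from Theorem \ref{ES}. It implies the second. The module $C_1$ is the summand of $\Omega[G_\p/I]$ on which reversal of edges acts by $-1$. The line $\St^I$ is spanned by $\theta[e_0]$, so reversal acts on it by $-1$, and Theorem \ref{ES} gives the last claim.
\end{proof}

\subsection{Principal series}
Let $A$ be $\Omega$ or $\Omega[\varepsilon]$, and let $\chi\colon F_\p^\times\to A^\times$ be a character. The principal series $\II(\chi)$ is the space of locally analytic functions $f\colon G_\p\to A$ with
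\[
f\left(\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)g\right)=\chi(d/a)f(g).
\]
Writing $f(x)=f\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$, right translation by $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is given by
\begin{equation}\label{action}
(\gamma f)(x)=\chi\left(\frac{(bx+d)^2}{\det\gamma}\right)f\left(\frac{ax+c}{bx+d}\right).
\end{equation}
Put $\chi_{\bm k}=\prod_{\sigma\in\Sigma_\p}\sigma^{k_\sigma/2}$ and $\II=\II(\chi_{\bm k})$. The polynomials of degree at most $k_\sigma$ in each $\sigma(x)$ form a copy of $V$ in $\II$. The locally analytic Steinberg representation is $\St^{\an}=\II/V$.

\begin{Def}[cf.\ \cite{GP}]
The representation $\pi$ is \emph{non-critical} at $\p$ if the inclusion of $C^\infty(\PP^1(F_\p),\Omega)\otimes V$ into $\II$ induces isomorphisms on $H^i(\cdot)_\m$ for all $i$.
\end{Def}

We assume this for the rest of the article.

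\begin{Cor}\label{analytic}
The following holds:
\begin{enumerate}[(i)]
\item The map $\theta^\ast\colon H^i(\St^{\an})_\m\to H^i(C_1\otimes V)_\m$ is an isomorphism for all $i$.
\item The map $H^q(\St^{\an})_\m\to H^q(\II)_\m$ is an isomorphism, and both sides are isomorphic to $W$.
\item If $F$ is totally real, then $H^i(\II)_\m=0$ for $i\neq q,q+1$.
\end{enumerate}
\end{Cor}
\begin{proof}
By the five lemma $H^i(\St^{\an})_\m\cong H^i(\St\otimes V)_\m$, so (i) follows from Lemma \ref{smooth}. That lemma also shows that $H^i(V)_\m=0$ for $i\leq q$. If $r_2=0$, it shows that $H^i(\St^{\an})_\m$ and $H^{i+1}(V)_\m$ vanish for $i\neq q$. Now use the long exact sequence of $0\to V\to\II\to\St^{\an}\to0$.
\end{proof}

\section{Overconvergent cohomology}
We show that the complex of the tree with coefficients in a principal series computes the $U_\p$-operator on overconvergent cohomology.

\subsection{The $U_\p$-operator}
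Let $A$ be an affinoid $\Omega$-algebra and $\kappa\colon\OO_\p^\times\to A^\times$ a character. Let $\mathcal{A}_\kappa$ be the module of locally analytic functions $\varpi\OO_\p\to A$. The group $I$ acts on it by \eqref{action}, with $\kappa$ in place of $\chi$. Overconvergent cohomology of weight $\kappa$ is
\[
\OC^i(\kappa)=H^i_A(\cind_I^{G_\p}\mathcal{A}_\kappa).
\]
By Shapiro's lemma this is the usual cohomology of level $K^\p I$ with coefficients in locally analytic distributions at $\p$. It is functorial in $A$. Write $[g,f]$ for the translate by $g$ of $f\in\mathcal{A}_\kappa$. The operator $U$ on $\OC^i(\kappa)$, called $U_\p^\circ$ in \cite{GP}, is induced by
\[
u[g,f]=\sum_{j\in\varpi\OO_\p/\varpi^2\OO_\p}[g\gamma_j^{-1},f(\varpi x+j)],\qquad\gamma_j=\begin{pmatrix}\varpi&0\\j&1\end{pmatrix}.
\]

\subsection{The Mayer--Vietoris sequence}
\begin{Pro}\label{key}
Let $A$ be $\Omega$ or $\Omega[\varepsilon]$, and let $\chi\colon F_\p^\times\to A^\times$ be a character with restriction $\kappa$ to $\OO_\p^\times$. There are $G_\p$-equivariant topological isomorphisms
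\[
\iota_n\colon\cind_I^{G_\p}\mathcal{A}_\kappa\too C_n\otimes\II(\chi),\quad n=0,1,\qquad\text{with}\qquad\partial\circ\iota_1=\iota_0\circ(\chi(\varpi)^{-1}u-1).
\]
Hence \eqref{tree} induces a $\T^\p$-equivariant exact sequence
\[
\cdots\too H^i_A(\II(\chi))\xrightarrow{\ r\ }\OC^i(\kappa)\xrightarrow{\chi(\varpi)^{-1}U-1}\OC^i(\kappa)\too H^{i+1}_A(\II(\chi))\too\cdots,
\]
which is compatible with reduction modulo $\varepsilon$.
\end{Pro}
\begin{proof}
We have $\mathcal{A}_\kappa=\cf_{e_0}\II(\chi)$, and $G_\p$ is transitive on oriented edges. Therefore
\[
\cind_I^{G_\p}\mathcal{A}_\kappa=\bigoplus_e\cf_e\II(\chi).
\]
Write $(f)_e$ for $f$ placed in the summand indexed by $e$, and put
\[
\iota_0(f)_e=[o(e)]\otimes f,\qquad\iota_1(f)_e=[e]\otimes f.
\]
By \eqref{partition} these maps are isomorphisms, with inverses
\begin{equation}\label{inverse}
[v]\otimes f\longmapsto\sum_{o(e)=v}(\cf_ef)_e,\qquad[e]\otimes f\longmapsto(\cf_ef)_e-(\cf_{\bar e}f)_{\bar e}.
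\end{equation}
Thus $\iota_0^{-1}\partial\iota_1+1$ sends $(f)_e$ to its subdivision $\sum_{o(e')=t(e)}(\cf_{e'}f)_{e'}$. The term with $e'=\bar e$ vanishes. For $e=e_0$ the other terms belong to the edges $e'=\gamma_j^{-1}e_0$, whose balls are $j+\varpi^2\OO_\p$. For these, \eqref{action} gives $\gamma_j(\cf_{e'}f)=\chi(\varpi)^{-1}f(\varpi x+j)$ in $\mathcal{A}_\kappa$. So subdivision equals $\chi(\varpi)^{-1}u$.
\end{proof}

\section{Automorphic L-invariants}
We recall the definition of the $\LI$-invariant and show that it detects first order deformations of eigenclasses. The number field is still arbitrary.

\subsection{The definition}
For $\lambda\in\Hom_{\cont}(F_\p^\times,\Omega)$ put $\chi_\lambda=\chi_{\bm k}(1+\lambda\varepsilon)$. If $g\in G_\p$ has bottom row $(c,d)$, let $\nu(g)$ be $c^2/\det g$ in case $|c|>|d|$ and $d^2/\det g$ otherwise. Then $f\mapsto(1+\varepsilon\,\lambda\circ\nu)f$ is a continuous linear section of the reduction map $\II(\chi_\lambda)\to\II$. Let $\widetilde{\mathcal{E}}_\lambda$ be the preimage of $V$ under reduction and $\mathcal{E}_\lambda=\widetilde{\mathcal{E}}_\lambda/\varepsilon V$. We obtain Breuil's extensions (see \cite{Br})
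\begin{equation}\label{ext}
0\to\II\xrightarrow{\varepsilon}\widetilde{\mathcal{E}}_\lambda\to V\to0\qquad\text{and}\qquad0\to\St^{\an}\to\mathcal{E}_\lambda\to V\to0.
\end{equation}
Let $c_\lambda\colon H^q(\St^{\an})_\m\to H^{q+1}(V)_\m$ be the connecting map of the second sequence. It is linear in $\lambda$, because the cocycle attached to the section above is.

\begin{Def}[cf.\ \cite{GP}]
The \emph{automorphic $\LI$-invariant} is the subspace
\[
\LI_\p(\pi)^\epsilon=\{\lambda\in\Hom_{\cont}(F_\p^\times,\Omega)\mid c_\lambda=0\}.
\]
\end{Def}

\begin{Rem}
In \cite{GP} characters of $B$ are evaluated at $a/d$ rather than $d/a$. This replaces $\lambda$ by $-\lambda$ and does not affect the subspace. Our choice makes $\chi(\varpi)$ the eigenvalue of $U$.
\end{Rem}

\begin{Pro}\label{hyperplane}
The map $c_{\ord}$ is an isomorphism, and every $c_\lambda$ is a scalar multiple of it. In particular, $\LI_\p(\pi)^\epsilon$ is a hyperplane that does not contain $\ord$.
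\end{Pro}
\begin{proof}
The function
\[
\beta_{v_0}(g)=\ord(\nu(g))=2\min(\ord c,\ord d)-\ord(\det g)
\]
is right invariant under $\PGL_2(\OO_\p)$, so we may put $\beta_{\gamma v_0}=\gamma\beta_{v_0}$. Replacing $(c,d,\det g)$ by $(c,\varpi d,\varpi\det g)$ changes its value by $+1$ if $c/d\in\varpi\OO_\p$ and by $-1$ otherwise. Hence $\beta_{t(e)}-\beta_{o(e)}=\cf_e-\cf_{\bar e}$ for $e=e_0$, and so for all $e$. The equivariant map
\[
C_0\otimes V\too\mathcal{E}_{\ord},\qquad[v]\otimes w\longmapsto(1+\varepsilon\beta_v)w
\]
therefore induces $\theta$ on $C_1\otimes V$ and the identity on the quotient $V$. It follows that $c_{\ord}=\delta\circ\theta^\ast$, which is an isomorphism by Lemma \ref{smooth} and Corollary \ref{analytic}. Source and target are isomorphic to $W$, so Schur's lemma gives the rest.
\end{proof}

\subsection{First order deformations}
Let $\kappa_0$ and $\kappa_\lambda$ be the restrictions of $\chi_{\bm k}$ and $\chi_\lambda$ to $\OO_\p^\times$.

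\begin{Pro}\label{first}
Suppose that $\Phi\in\OC^q(\kappa_\lambda)$ satisfies $U\Phi=\chi_\lambda(\varpi)\Phi$ and has non-zero image in $\OC^q(\kappa_0)_\m$. Then $\lambda\in\LI_\p(\pi)^\epsilon$.
\end{Pro}
\begin{proof}
By Proposition \ref{key} we have $\Phi=r(\Psi)$ for some $\Psi\in H^q_{\Omega[\varepsilon]}(\II(\chi_\lambda))$. Its reduction $\overline{\Psi}$ is non-zero in $H^q(\II)_\m$.

An $\Omega[\varepsilon]$-linear functional $\mu_0+\mu_1\varepsilon$ on $\II(\chi_\lambda)$ satisfies $\mu_1(\varepsilon f)=\mu_0(f)$. Taking the coefficient of $\varepsilon$ thus turns $\Psi$ into a class in $H^q(\widetilde{\mathcal{E}}_\lambda)$ that restricts to $\overline{\Psi}$. So the connecting map of the first sequence in \eqref{ext} kills $\overline{\Psi}$. Under the isomorphism of Corollary \ref{analytic}\,(ii) this connecting map is $c_\lambda$. Hence $c_\lambda$ is not injective, and it vanishes by Proposition \ref{hyperplane}.
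\end{proof}

\section{Families}
From now on $F$ is totally real. We construct the family through $\pi$, prove the derivative formula and compare it with its Galois counterpart.

\subsection{Slope decompositions}
Let $\mathcal{W}$ be the rigid space over $\Omega$ of characters of $\OO_\p^\times$. Its tangent space at $\kappa_0$ is $\Hom_{\cont}(\OO_\p^\times,\Omega)$. Put $\alpha_0=\chi_{\bm k}(\varpi)$ and $h=v_p(\alpha_0)$. Let $S'$ be the union of $S$, the primes above $p$ and the primes at which $K_\q$ is not hyperspecial. For $\q\notin S'$ let $T_\q$ be the standard Hecke operator. All weights $\bm k'$ below agree with $\bm k$ outside $\Sigma_\p$.

We use the following basic results of Ash--Stevens, Urban \cite{Ur} and Hansen \cite[Sections 2 and 3]{Han}. See \cite[Section 2]{BDJ} for weights that vary at a single prime.

\begin{Thm}\label{slopes}
There are an open affinoid neighbourhood $\mathcal{U}=\Sp(A)$ of $\kappa_0$ and a bounded complex $P$ of finite free $A$-modules with the following properties.
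\begin{enumerate}[(i)]
\item Let $\Sp(A')$ be an affinoid subdomain or a point of $\mathcal{U}$, with character $\kappa'$. Then $\OC^i(\kappa')$ has a slope $\leq h$ decomposition for $U$, and
\[
\OC^i(\kappa')^{\leq h}=H^i(P\otimes_AA'),
\]
compatibly with base change. Every element of $\T^S[U]$ is induced by an endomorphism of $P$.
\item At every point of $\mathcal{U}$ the eigenvalues of the $T_\q$ on these spaces are integral.
\item If the point $\kappa'$ is the restriction of $\chi_{\bm k'}$ and $k'_\sigma+1>e_\p h$ for all $\sigma\in\Sigma_\p$, then $\OC^i(\kappa')^{\leq h}$ embeds Hecke-equivariantly into the classical cohomology of weight $\bm k'$ and level $K^\p I$. Here $U$ corresponds to $\chi_{\bm k'}(\varpi)U_\p$, with $U_\p$ the usual operator.
\end{enumerate}
\end{Thm}

\begin{Rem}
The proofs do not depend on the structure of $G$ at the other primes above $p$. By Borel--Serre, cohomology is computed by a bounded complex built from finitely many copies of the coefficients. Let $\mathcal{A}^n$ be the Banach module of functions given on each coset of $\varpi^n\OO_\p$ by a convergent power series in the $\sigma(x)$. The map $f\mapsto f(\varpi x+j)$ sends $\mathcal{A}^{n+1}$ to $\mathcal{A}^n$. So $U$ is compact, Riesz theory gives (i), and the slope $\leq h$ part is the same for a fixed radius $n$, as used in \cite{GP}. The $T_\q$ preserve integral structures, which gives (ii). Finally, $f\mapsto f(\varpi x+j)$ has norm at most $|\varpi|^{\min k'_\sigma+1}$ on $\mathcal{A}^1$ modulo the polynomials of degree at most $k'_\sigma$ in each $\sigma(x)$, which gives (iii).
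\end{Rem}

\subsection{The derivative formula}
Put $Y=U-\alpha_0$, and let $E^i$ be the localization of the finite-dimensional space $\OC^i(\kappa_0)^{\leq h}$ at the maximal ideal $(\m,Y)$ of $\T^S[U]$.

\begin{Lem}\label{fibre}
We have $E^i=0$ for $i\neq q$, and $E^q\cong W$ as a $\T^\p$-module.
\end{Lem}
\begin{proof}
The operator $Y$ is nilpotent on $E^i$ and invertible on a complement of $E^i$ in $\OC^i(\kappa_0)_\m$. So Proposition \ref{key} gives exact sequences
\[
0\too E^{i-1}/YE^{i-1}\too H^i(\II)_\m\xrightarrow{\ r\ }\ker(Y|E^i)\too0.
\]
If $E^i\neq0$, then both $H^i(\II)_\m$ and $H^{i+1}(\II)_\m$ are non-zero, which forces $i=q$ by Corollary \ref{analytic}\,(iii). In particular, $r$ identifies $H^q(\II)_\m\cong W$ with $\ker(Y|E^q)$.

It remains to show that $YE^q=0$. Consider the restriction map
\[
\spe\colon\OC^q(\kappa_0)_\m\cong H^q(C_1\otimes\II)_\m\too H^q(C_1\otimes V)_\m .
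\]
Since $Y$ is induced by $\alpha_0\partial$, the composite $\spe\circ Y$ factors through $H^q(C_0\otimes V)_\m=0$. By \eqref{inverse} the composite $\spe\circ r$ is the pullback along $[e]\otimes w\mapsto(\cf_e-\cf_{\bar e})w$. This is $\theta^\ast$, which is injective by Corollary \ref{analytic}. Hence the image of $Y$ on $E^q$ meets its kernel trivially. A nilpotent operator with this property is zero.
\end{proof}

\begin{Pro}\label{family}
After shrinking $\mathcal{U}$, the group $\OC^q(\kappa_{\mathcal{U}})^{\leq h}$ attached to the universal character $\kappa_{\mathcal{U}}$ has a Hecke-stable direct summand $\mathcal{M}$ such that:
\begin{enumerate}[(i)]
\item $\mathcal{M}$ is free over $A$, its fibre at each point $\kappa'$ embeds into $\OC^q(\kappa')^{\leq h}$, and its fibre at $\kappa_0$ is $E^q$;
\item $U$ and the $T_\q$ act on $\mathcal{M}$ by scalars $\alpha\in A^\times$ and $a_\q\in A$.
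\end{enumerate}
\end{Pro}
\begin{proof}
Choose $T\in\T^S[U]$ acting on $\OC^\bullet(\kappa_0)^{\leq h}$ as the projector onto $E^\bullet$, and lift it to $P$. The local ring of $\mathcal{W}$ at $\kappa_0$ is henselian. After shrinking $\mathcal{U}$, we can therefore split off from the characteristic polynomial of $T$ a factor that lifts the part belonging to the eigenvalue $1$ at $\kappa_0$. This gives a direct summand $P'$ of $P$, cut out by a polynomial in $T$, whose fibre at $\kappa_0$ has cohomology $E^\bullet$. By Lemma \ref{fibre} this cohomology lies in degree $q$. After shrinking again, $P'$ is thus homotopy equivalent to a free module $\mathcal{M}$ in degree $q$. This proves (i).

For (ii) we argue as in \cite{GP}. By Burnside's theorem $\T^\p$ surjects onto $\End(W)$. By Nakayama's lemma $A\otimes\T^\p$ surjects onto $\End_A(\mathcal{M})$ once $\mathcal{U}$ is small. The operators $U$ and $T_\q$ commute with $\T^\p$, so they are scalars. Finally, $\alpha(\kappa_0)=\alpha_0$ is non-zero, so $\alpha$ is a unit near $\kappa_0$.
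\end{proof}

Thus $\mathcal{M}$ is the family through $\pi$, and $\alpha$ is the eigenvalue called $\alpha_\p$ in \cite{GP}. Let $\chi_\alpha\colon F_\p^\times\to A^\times$ be the character that extends $\kappa_{\mathcal{U}}$ and sends $\varpi$ to $\alpha$. A tangent vector $\xi\colon A\to\Omega[\varepsilon]$ at $\kappa_0$ determines a homomorphism $\lambda_\xi\colon F_\p^\times\to\Omega$ by
\[
\xi\circ\chi_\alpha=\chi_{\bm k}(1+\lambda_\xi\varepsilon).
\]

\begin{Thm}\label{main}
Suppose that $F$ is totally real and that $\pi$ is non-critical at $\p$. Then $\lambda_\xi\in\LI_\p(\pi)^\epsilon$ for every tangent vector $\xi$ at $\kappa_0$, and every element of $\LI_\p(\pi)^\epsilon$ is of this form.
\end{Thm}
\begin{proof}
The image under $\xi$ of a basis vector of $\mathcal{M}$ satisfies the hypotheses of Proposition \ref{first} with $\lambda=\lambda_\xi$. This proves the first claim. The map $\xi\mapsto\lambda_\xi$ is linear, and $\lambda_\xi$ restricts to $\xi$ on $\OO_\p^\times$. Its image is therefore a hyperplane, and the second claim follows from Proposition \ref{hyperplane}.
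\end{proof}

\subsection{Comparison with the Galois side}\label{galsec}
We first list the results that we quote. The cyclotomic character has Hodge--Tate weight $1$, and $\unr(b)$ is the unramified character of $F_\p^\times$ with value $b$ at $\varpi$.

\textit{Galois representations.}
A system of eigenvalues $(a'_\q)_{\q\notin S'}$ in the classical cohomology of weight $\bm k'$ and level $K^\p I$ is either cuspidal or Eisenstein (see \cite{Ha}). In both cases there is a semisimple two-dimensional representation $\rho'$ of $\Gal(\overline{F}/F)$, unramified outside $S'$, with cyclotomic determinant and with trace $a'_\q$ on arithmetic Frobenius elements. It is absolutely irreducible exactly in the cuspidal case (see \cite{Tay}).

In that case its restriction $\rho'_\p$ to the decomposition group is semistable with $\sigma$-Hodge--Tate weights $-k'_\sigma/2$ and $k'_\sigma/2+1$, and local-global compatibility holds (see \cite{Sai} and \cite{Ski}). In particular, if $b$ is an eigenvalue of $U_\p$ on this system, then $bp^{-f_\p}$ is an eigenvalue of $\varphi^{f_\p}$ on $\Dcris(\rho'_\p)$. For the representation $\rho$ attached to $\pi$ we have $b=1$, and the monodromy operator $N$ is non-zero.

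\textit{$(\varphi,\Gamma)$-modules.}
We use the functor $\Drig$ and the rank one modules $\RR(\eta)$ over affinoid algebras as in \cite[Sections 2.2 and 6.2]{KPX}. The cohomology groups of a $(\varphi,\Gamma)$-module over an affinoid algebra are finitely generated by \cite[Theorem 4.4.5]{KPX}. The cyclotomic character corresponds to $\omega=\unr(p^{-f_\p})\prod_{\sigma\in\Sigma_\p}\sigma$. The endomorphisms of $\RR(\eta)$ are scalars, and $\RR(\eta\prod\sigma^{n_\sigma})$ embeds into $\RR(\eta)$ if all $n_\sigma\geq0$.

By \cite{Ber}, saturated crystalline submodules of rank one in $\Drig(\rho'_\p)$ correspond to $\varphi$-stable lines in $\Dcris(\rho'_\p)$. A line on which $\varphi^{f_\p}$ acts by $b'$ gives $\RR(\unr(b')\prod\sigma^{n_\sigma})$. Here $n_\sigma$ is the smaller Hodge--Tate weight if the $\sigma$-component of the line is $\mathrm{Fil}^0$, and the larger one otherwise.

\textit{The Fontaine--Mazur invariant.}
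We normalize $N$ and the embedding $B_{\mathrm{st}}\subseteq B_{\mathrm{dR}}$ as in \cite{Zh}. Let $y$ generate the $\varphi^{f_\p}$-eigenspace of $D_{\mathrm{st}}(\rho_\p)$ that is complementary to $\ker N$. One calls $\rho_\p$ \emph{non-critical} if, for every $\sigma\in\Sigma_\p$, the $\sigma$-component of $\mathrm{Fil}^0$ is spanned by $y+\mathscr{L}_\sigma Ny$ for some $\mathscr{L}_\sigma\in\Omega$. In that case the Fontaine--Mazur $\LI$-invariant is the hyperplane
\[
\LI^{\FM}(\rho_\p)=\langle\log_\sigma-\mathscr{L}_\sigma v_p\mid\sigma\in\Sigma_\p\rangle\subseteq\Hom_{\cont}(F_\p^\times,\Omega),
\]
where $\log_\sigma=\log_p\circ\,\sigma$ and $\log_p(p)=0$. The Colmez--Greenberg--Stevens formula (see \cite[Theorem 1.1]{Zh}, or \cite[Theorem 0.1]{Di} for this form) reads as follows.

\begin{Thm}\label{CGS}
Let $\rho_\p$ be non-critical, and let $\tilde\rho$ be a deformation of it to $\Omega[\varepsilon]$ with an exact sequence $0\to\RR(\eta_1)\to\Drig(\tilde\rho)\to\RR(\eta_2)\to0$. If $\eta_1/\eta_2=\eta\cdot(1+\lambda\varepsilon)$ with $\eta$ valued in $\Omega^\times$, then $\lambda\in\LI^{\FM}(\rho_\p)$.
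\end{Thm}

We can now prove the equality of the two invariants.

\begin{Thm}\label{Galois}
Suppose that $F$ is totally real, that $\pi$ is non-critical at $\p$ and that $\rho_\p$ is non-critical. Then
\[
\LI_\p(\pi)^\epsilon=\LI^{\FM}(\rho_\p)
\]
for every $\epsilon$. In particular, the left hand side is independent of $\epsilon$.
\end{Thm}
\begin{proof}
Both sides are hyperplanes. The tangent vectors $\xi=\sum_\sigma m_\sigma\log_\sigma$ with positive integers $m_\sigma$ span the tangent space. By Theorem \ref{main} it is enough to show that $\lambda_\xi\in\LI^{\FM}(\rho_\p)$ for such a $\xi$.

We restrict the family to a small closed disc $\Sp(R)$ around $z=0$ via $z\mapsto\kappa_0\exp(z\xi)$, and write $\chi$ for the restriction of $\chi_\alpha$. For every sufficiently large and sufficiently divisible integer $z=n$, the weight is that of $\bm k'=(k_\sigma+2nm_\sigma)$ and Theorem \ref{slopes}\,(iii) applies. Let $Z$ be the set of these integers. It accumulates at $0$. For $n\in Z$ the eigenvalues $a_\q(n)$ are classical, so they have a Galois representation $\rho_n$.

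\emph{Interpolation.} We follow Wiles \cite[Section 2.2]{Wi} and Chenevier \cite{Ch}. By Theorem \ref{slopes}\,(ii) the $a_\q$ have norm at most one. After shrinking the disc they therefore lie in a compact subring $\Lambda=\OO_\Omega[[z/p^s]]$ of $R$. Evaluation at the points of $Z$ embeds $\Lambda$ as a closed subring of $\prod_Z\OO_\Omega$. By Chebotarev's theorem, $(\tr\rho_n)_{n\in Z}$ is a continuous pseudo-character with values in $\Lambda$, and its value at $z=0$ is $\tr\rho$. As $\rho$ is odd and absolutely irreducible, after shrinking once more it is the trace of a continuous representation $\rho_R$ into $\GL_2(R)$ with absolutely irreducible fibres (see \cite{Wi}). In particular, $\det\rho_R$ is cyclotomic and the remaining points of $Z$ are cuspidal.

\emph{Triangulation.} Put $M=\Drig(\rho_{R,\p})\otimes\RR(\omega\chi)^{-1}$. At $n\in Z$ we have $\chi(n)=\chi_{\bm k'}\unr(b)$ for an eigenvalue $b$ of $U_\p$. Thus
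\[
\omega\chi(n)=\unr(bp^{-f_\p})\prod_\sigma\sigma^{k'_\sigma/2+1}.
\]
The exponents are the larger Hodge--Tate weights. By the facts above, $\RR(\omega\chi(n))$ embeds into $\Drig(\rho_{n,\p})$, that is, $H^0(M_n)\neq0$. For $n\in Z\cup\{0\}$ multiplication by $z-n$ gives an exact sequence
\[
0\too H^0(M)/(z-n)\too H^0(M_n)\too H^1(M)[z-n]\too0.
\]
As $H^1(M)$ is finitely generated over the principal ideal domain $R$, the last term vanishes for almost all $n$. So $H^0(M)$ is non-zero. It is finitely generated and torsion-free, hence free. A basis vector gives a map $\RR(\omega\chi)\to\Drig(\rho_{R,\p})$ that is non-zero at $z=0$.

The saturation of its image at $z=0$ is crystalline, so it belongs to the line $\Dcris(\rho_\p)=\ker N$. Since $\rho_\p$ is non-critical, this saturation is isomorphic to $\RR(\omega\chi_{\bm k})$. Hence the image is already saturated. Modulo $z^2$ the cokernel is therefore free of rank one, and the determinant identifies it with $\RR(\chi^{-1})$. We now apply Theorem \ref{CGS} with $\varepsilon=z$ and
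\[
\eta_1/\eta_2=\omega\chi^2=\omega\chi_{\bm k}^2(1+2\lambda_\xi\varepsilon).
\]
It gives $\lambda_\xi\in\LI^{\FM}(\rho_\p)$.
\end{proof}

\end{document}
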